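\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Cr}{cr}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}

\title{An elementary proof of the crossing lemma for simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the crossing lemma of Hubard, Ndiaye and Sol\'e-Pi for
$d$-dimensional simplicial complexes drawn in $\R^{2d}$. It gives their constant for every $d$,
including $d=2$. The Gr\"unbaum--Kalai--Sarkaria inequality, on which the lemma rests, is proved
along the way. The argument combines van Kampen's parity lemma with one polynomial identity in
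characteristic two, which we obtain from an involution. It uses no face rings, no Lefschetz
theorem and no Whitney trick.
\end{abstract}

\section{Introduction}

A graph with many more edges than vertices cannot be drawn in the plane without many crossings.
This note concerns the corresponding statement for $d$-dimensional complexes in $\R^{2d}$.

All complexes are finite, $d\geq1$, and $X(i)$ is the set of $i$-dimensional faces of $X$. A face
stands both for its vertex set and for the simplex that it spans. As in~\cite{HNS}, a
piecewise linear (PL) map is \emph{generic} if all its self-intersections are isolated transverse
double points. We consider four parameters of a $d$-complex $X$:
\begin{itemize}
\item the \emph{crossing number} $\Cr(X)$, the least number of double points of a generic PL map
$X\to\R^{2d}$;
\item the \emph{rectilinear} and \emph{spherical} crossing numbers $\Cr_{\R^{2d}}(X)$ and
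$\Cr_{\mathbb S^{2d}}(X)$, where the faces must be affine simplices in $\R^{2d}$ or geodesic
simplices in $\mathbb S^{2d}$;
\item the \emph{independent pair crossing number} $\Cr_\iota(X)$, the least number of unordered
pairs of disjoint $d$-faces with intersecting images under a continuous map $X\to\R^{2d}$.
\end{itemize}
Different intersecting pairs give different double points, and a spherical drawing misses a point
of the sphere. So $\Cr_\iota(X)$ is the smallest of the four, and it is the one we bound from below.

\subsection{The crossing lemma for graphs and complexes}

For graphs, the crossing lemma is due to Ajtai, Chv\'atal, Newborn and Szemer\'edi~\cite{ACNS} and
to Leighton~\cite{Leighton}. Its usual proof, by Chazelle, Sharir and Welzl (see~\cite{AZ}),
applies a linear bound coming from Euler's formula to a random induced subgraph. Dey~\cite{Dey} and
Wagner~\cite{Wagner} observed that the same scheme works for complexes once a linear bound is
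available. Hubard, Ndiaye and Sol\'e-Pi~\cite[Corollary~4]{HNS} carried this out and determined
the sharp constant on a first interval of densities. We prove their result in the following form.

\begin{theorem}\label{main}
Let $d\geq1$ and $a>0$.
\begin{enumerate}
\item[1)] Every $d$-complex $X$ with $|X(d)|\geq a|X(d-1)|$ satisfies
\[
\Cr_\iota(X)\geq\frac{a-(d+2)}{a^{d+2}}\cdot\frac{|X(d)|^{d+2}}{|X(d-1)|^{d+1}}.
\]
Hence so do $\Cr(X)$, $\Cr_{\mathbb S^{2d}}(X)$ and $\Cr_{\R^{2d}}(X)$.
\item[2)] If $d+2<a\leq d+2+\frac2{d+1}$, there are arbitrarily large complexes $X$ with
$|X(d)|\geq a|X(d-1)|$ for which $\Cr(X)$ is $1+o(1)$ times this bound.
\end{enumerate}
\end{theorem}

\noindent\textbf{\emph{Remark:}} In~\cite{HNS} the assertions about $\Cr$ are proved for $d\neq2$,
and the case $d=2$ is announced for a later paper. For $d=2$ and $a=20/3$,
\cite[Proposition~5]{HNS} gives the constant $27/32000$, while Theorem~\ref{main} gives
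$27/20000$.

\medskip
The whole difficulty of part 1) lies in the linear bound.

\begin{theorem}\label{linear}
Let $X$ be a complex of dimension at most $d$ and let $f\colon X\to\R^{2d}$ be continuous. Then at
least $|X(d)|-(d+2)|X(d-1)|$ pairs of disjoint $d$-faces have intersecting images.
\end{theorem}

When $f$ is an embedding, this is the Gr\"unbaum--Kalai--Sarkaria inequality
$|X(d)|\leq(d+2)|X(d-1)|$. Adiprasito~\cite{Adi} proved it for PL embeddings through his hard
Lefschetz theorem for face rings. The proof in~\cite{HNS} quotes that result, uses a Whitney trick
to remove crossings between faces with a common vertex, and treats $d=2$ by a join construction
that costs a constant factor. We prove Theorem~\ref{linear} directly.

\subsection{Stresses and the van Kampen obstruction}

The plan is the following. If there are too few crossings, counting equations gives a nonzero
\emph{stress}, a weighting of the $d$-faces, that vanishes on one face of each crossing pair. A
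stress defines a weighted count of crossings, which is then zero. By van Kampen's lemma this count
is the same for all drawings. We compute it on the moment curve and find that it is not zero.

The closest earlier work is by Adiprasito and Hakavuori~\cite{AH}, and this plan should be credited
to them. They weight crossings by products of stress values and determinants. For homology spheres
in characteristic two, they identify the weighted count with the degree of a square in the face
ring. A drawing on the moment curve then gives the quadratic Parseval--Rayleigh identity, and over
generic parameters it gives the anisotropy theorem of Papadakis and Petrotou~\cite{PP}. In their
Appendix~D they obtain the Gr\"unbaum--Kalai--Sarkaria inequality for almost embeddings and a
crossing inequality for maps into $2d$-manifolds.\footnote{This comparison rests on the account in
the opening sections of~\cite{AH}. We have not compared our calculation line by line with their
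Section~7 or Appendix~D.} We therefore claim no priority for the statements above, even for $d=2$.

Our contribution is the evaluation of the weighted count, Proposition~\ref{identity}, and its
proof. We attach a single variable to each vertex, in place of a generic vector. The count then
equals a sum with \emph{exactly one term for each $d$-face}, and different terms share no monomial.
The proof is a cancellation by an involution, carried out on the given complex. It needs no ambient
sphere, face ring, degree map, Poincar\'e duality or differential operator.

Several other ideas are borrowed. Detecting a nonzero square by the parity of exponents over a
rational function field of characteristic two goes back to~\cite{PP}, and parameters on the moment
curve were used for anisotropy in~\cite{moment}. For graphs, our stress equations are those of
Kalai's hyperconnectivity~\cite{Kalai} on the moment curve, studied by Crespo Ruiz and
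Santos~\cite{CS}. OpenAI's proof of the Harary--Hill conjecture (see~\cite{Balko}) also uses one
parameter per vertex, one linear equation per crossing, and a product of differences that vanishes
on adjacent edges. The sampling step and the construction for part 2) are those of~\cite{HNS}. We
include them in Section~\ref{sec:crossing} so that the proof is complete.

\section{The linear bound}

In this section $X$ has dimension at most $d$ and vertex set $[n]=\{1,\dots,n\}$.

\subsection{Two classical facts}

A map $f\colon X\to\R^{2d}$ is in \emph{general position} if it is affine on the simplices of some
subdivision of $X$, and any $2d+1$ or fewer vertices of the subdivision have affinely independent
images. For disjoint $\sigma,\tau\in X(d)$ there are then finitely many pairs
$(x,y)\in\sigma\times\tau$ with $f(x)=f(y)$, all of them interior and transverse. Let
$I_f(\sigma,\tau)\in\F_2$ be the parity of their number.

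The first fact is the invariance of the van Kampen obstruction~\cite{vK,Shapiro,FKT}. We recall its
standard proof.

\begin{lemma}[van Kampen]\label{vk}
Let $z$ be a symmetric function on $X(d)\times X(d)$ with values in a field of characteristic two.
Suppose that $z(\sigma,\tau)=0$ whenever $\sigma\cap\tau\neq\emptyset$, and that
\begin{equation}\label{cycle}
\sum_{\sigma\supset\rho}z(\sigma,\tau)=0\qquad\text{for all }\rho\in X(d-1),\ \tau\in X(d).
\end{equation}
Then the sum $V(f)=\sum_{\{\sigma,\tau\}}I_f(\sigma,\tau)z(\sigma,\tau)$, over unordered pairs of
disjoint $d$-faces, is the same for all maps $f$ in general position.
\end{lemma}

\begin{proof}
Join two such maps $f$ and $g$ by a general position PL homotopy $H_s$, $0\leq s\leq1$. For
disjoint faces $\alpha,\beta$, let $Z(\alpha,\beta)$ be the set of
$(x,y,s)\in\alpha\times\beta\times[0,1]$ with $H_s(x)=H_s(y)$. For a $(d-1)$-face $\rho$ and a
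$d$-face $\tau$ this set is finite, and we write $h(\rho,\tau)$ for its size. For two $d$-faces
$\sigma,\tau$ it is a compact $1$-manifold, whose endpoints are its points with $s\in\{0,1\}$,
$x\in\partial\sigma$ or $y\in\partial\tau$. The number of endpoints is even, so
\[
I_f(\sigma,\tau)+I_g(\sigma,\tau)\equiv
\sum_{\rho\subset\sigma}h(\rho,\tau)+\sum_{\rho\subset\tau}h(\rho,\sigma)\pmod 2 .
\]
Multiply by $z(\sigma,\tau)$ and sum over the pairs. On the right, the coefficient of each
$h(\rho,\tau)$ is zero by~\eqref{cycle}.
\end{proof}

The second fact concerns the \emph{moment drawing}, the facewise affine map that sends the vertex
$i$ to $(i,i^2,\dots,i^{2d})$. It is in general position, by the Vandermonde determinant. The unique
affine dependence among the images of $i_0<\dots<i_{2d+1}$ has coefficients
$\prod_{k\neq j}(i_j-i_k)^{-1}$, whose signs alternate. Hence two disjoint $d$-faces cross once if
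their vertices alternate, and do not meet otherwise. For $\sigma=\{u_0<\dots<u_d\}$ and
$\tau=\{v_0<\dots<v_d\}$, we write
\[
\sigma\prec\tau\qquad\text{if}\qquad u_0<v_0<u_1<v_1<\dots<u_d<v_d .
\]
On the moment drawing, $V$ therefore takes the value $\sum_{\sigma\prec\tau}z(\sigma,\tau)$.

\subsection{An identity for stresses}

Let $\F=\F_2(t_1,\dots,t_n)$ be the field of rational functions with one variable for each vertex.
A \emph{stress} is a function $c\colon X(d)\to\F$ such that
\begin{equation}\label{stress}
\sum_{u\,:\,\rho\cup\{u\}\in X(d)}c(\rho\cup\{u\})\,P(t_u)=0
\end{equation}
for every $\rho\in X(d-1)$ and every polynomial $P\in\F[x]$ of degree at most $d+1$. It suffices to
take $P=1,x,\dots,x^{d+1}$, so stresses are defined by $(d+2)|X(d-1)|$ homogeneous linear equations.

Given a stress $c$, put
\begin{equation}\label{weight}
z(\sigma,\tau)=c(\sigma)\,c(\tau)\prod_{u\in\sigma,\ v\in\tau}(t_u+t_v).
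\end{equation}
This function satisfies the hypotheses of Lemma~\ref{vk}. It is symmetric, and a common vertex $u$
of $\sigma$ and $\tau$ produces the factor $t_u+t_u=0$. For fixed $\rho$ and $\tau$, the value
$z(\rho\cup\{u\},\tau)$ is $c(\rho\cup\{u\})$ times a fixed polynomial of degree at most $d+1$ in
$t_u$, so~\eqref{cycle} is an instance of~\eqref{stress}.

\begin{proposition}\label{identity}
For every stress $c$,
\begin{equation}\label{id}
\sum_{\sigma\prec\tau}z(\sigma,\tau)
=\sum_{\sigma\in X(d)}\Bigl(c(\sigma)\prod_{\substack{u,v\in\sigma\\ u<v}}(t_u+t_v)\Bigr)^{2}
\prod_{u\in\sigma}t_u .
\end{equation}
\end{proposition}

\begin{proof}
Consider all bijections $\pi\colon\sigma\to\tau$ between $d$-faces of $X$, which may overlap or
coincide. Regard $\pi$ as a set of $d+1$ arrows $u_i\mapsto v_i$, and give it the weight
\[
w(\pi)=c(\sigma)\,c(\tau)\prod_{i\neq j}(t_{u_i}+t_{v_j}),
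\]
which does not depend on how the arrows are numbered. For a function $K\colon[n]^2\to\F$, let
\[
S(K)=\sum_\pi w(\pi)\prod_{i=0}^dK(u_i,v_i).
\]
We use the two functions
\[
K_1(u,v)=\begin{cases}t_u+t_v&\text{if }u<v,\\0&\text{if }u\geq v,\end{cases}
\qquad\qquad K_2(u,v)=K_1(u,v)+t_v=t_{\min(u,v)} .
\]

\emph{The left side of~\eqref{id} is $S(K_1)$.} A bijection $\pi\colon\sigma\to\tau$ contributes
$z(\sigma,\tau)$ if $u_i<v_i$ for all $i$, and zero otherwise. So we may assume that $\sigma$ and
$\tau$ are disjoint. Modulo two, the number of contributing bijections is the determinant of the
matrix $(\mathbf 1_{u<v})_{u\in\sigma,v\in\tau}$. With rows and columns in increasing order, each
column is a run of ones followed by zeros, and the lengths of the runs are nondecreasing. Such a
matrix is invertible exactly when the lengths are $1,2,\dots,d+1$, that is, when $\sigma\prec\tau$.

\emph{We have $S(K_1)=S(K_2)$.} Fix the target $\tau=\{v_0,\dots,v_d\}$. Summing over the bijections
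onto $\tau$ amounts to summing over all $(u_0,\dots,u_d)\in[n]^{d+1}$, if we let $c$ be zero on
tuples that do not list a $d$-face. In $S(K_2)$, expand $\prod_i(K_1(u_i,v_i)+t_{v_i})$. Each term
other than $\prod_iK_1(u_i,v_i)$ takes the summand $t_{v_i}$ for some $i$. Multiplied by $w(\pi)$,
such a term depends on $u_i$ only through
\[
c(\{u_0,\dots,u_d\})\prod_{j\neq i}(t_{u_i}+t_{v_j}).
\]
By~\eqref{stress}, its sum over $u_i$ is zero.

\emph{The right side of~\eqref{id} is $S(K_2)$.} Since $K_2$ is symmetric, $\pi$ and $\pi^{-1}$
contribute equally, and they cancel unless $\pi=\pi^{-1}$. If $\pi=\pi^{-1}$ has an arrow
$u\mapsto v$ with $u\neq v$, then it also has the arrow $v\mapsto u$. In that case $u_i=v_j$ for
some $i\neq j$, and $w(\pi)=0$. Only the identity maps of the $d$-faces remain, and the identity of
$\sigma$ contributes the term indexed by $\sigma$ in~\eqref{id}.
\end{proof}

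\begin{proof}[Proof of Theorem~\ref{linear}]
Disjoint compact sets have positive distance, so a close enough approximation of $f$ has no new
intersecting pairs. We may thus assume that $f$ is in general position. Suppose that it has
$k<|X(d)|-(d+2)|X(d-1)|$ intersecting pairs of disjoint $d$-faces.

Choose one face from each of these pairs. Requiring a stress to vanish on the chosen faces gives at
most $(d+2)|X(d-1)|+k$ homogeneous linear equations in $|X(d)|$ unknowns. So there is a nonzero
stress $c$ that vanishes on them. After clearing denominators, its values lie in
$\F_2[t_1,\dots,t_n]$.

For the weights~\eqref{weight}, every term of $V(f)$ is zero. By Lemma~\ref{vk}, $V$ is also zero
on the moment drawing, so both sides of~\eqref{id} vanish. But in the square of a polynomial over
$\F_2$, all exponents are even. Hence, in every monomial of the term indexed by $\sigma$ on the
right of~\eqref{id}, the variables with odd exponent are exactly the $t_u$ with $u\in\sigma$.
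Different terms therefore cannot cancel, and $c(\sigma)=0$ for all $\sigma$. This is a
contradiction.
\end{proof}

\section{The crossing lemma}\label{sec:crossing}

\subsection{The lower bound}

\begin{proof}[Proof of part 1) of Theorem~\ref{main}]
Write $s=|X(d-1)|$ and $m=|X(d)|$, and let $f$ attain $\Cr_\iota(X)$. Keep each vertex
independently with probability $p=as/m\leq1$, and apply Theorem~\ref{linear} to the restriction of
$f$ to the induced subcomplex. A pair of disjoint $d$-faces survives with probability $p^{2d+2}$.
Taking expectations gives
\[
p^{2d+2}\Cr_\iota(X)\geq p^{d+1}m-(d+2)p^ds=(a-d-2)\,p^ds .
\]
Dividing by $p^{2d+2}$ and substituting the value of $p$ gives the bound.
\end{proof}

\subsection{Sparse complexes with few crossings}

The following construction is from~\cite[Section~2.2]{HNS}.

\begin{proof}[Proof of part 2) of Theorem~\ref{main}]
By part 1), it suffices to find arbitrarily large complexes with $|X(d)|\geq a|X(d-1)|$ and
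$\Cr(X)\leq(a-d-2+o(1))|X(d-1)|$.

Let $n\to\infty$ through integers coprime to $d+1$, and put $s=\binom nd$. Let $C$ be the convex
hull of the points $(i,i^2,\dots,i^{2d})$, $i\in[n]$, and read the labels modulo $n$. A $(d+1)$-set
of labels is \emph{separated} if no two of its elements are cyclically consecutive. By Gale's
evenness condition (see~\cite[Chapter~0]{Ziegler}), $C$ is a simplicial polytope, every set of at
most $d$ labels spans a face of $C$, and a $(d+1)$-set spans a face exactly when it is not
separated. In particular, the simplex on a separated set has its relative interior in the interior
of $C$.

A set that is not separated consists of a consecutive pair and $d-1$ further labels. All but
$O(n^{d-1})$ of these sets contain just one such pair, so there are $(d+o(1))s$ of them. Let $A_r$
be the family of separated sets whose sum is $r$ modulo $n$. The shift $\sigma\mapsto\sigma+1$ maps
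$A_r$ bijectively onto $A_{r+d+1}$. Hence all the $A_r$ have the same size $N$, and
$N\sim\frac1n\binom n{d+1}\sim s/(d+1)$.

Two $d$-simplices with a common vertex have affinely independent vertices, so they meet only in
their common face. Disjoint ones cross only if they alternate. If $\sigma$ and $\tau$ alternate,
each element of $\sigma$ is followed cyclically by an element of $\tau$. The $d+1$ resulting gaps
have a total between $d+1$ and $n-d-1$, and this total is congruent to the sum of $\tau$ minus the
sum of $\sigma$. It equals $d+1$ only if $\tau=\sigma+1$. Consequently, the only crossing pairs in
$A_r\cup\dots\cup A_{r+d+1}$ are the pairs $\{\sigma,\sigma+1\}$ with $\sigma\in A_r$.

Now identify the boundaries of two copies of $C$. This gives a PL $2d$-sphere, in which we draw:
\begin{itemize}
\item the $d$-skeleton of $\partial C$, on the common boundary;
\item $A_0,\dots,A_d$ in the first copy, and $A_{d+2},\dots,A_{2d+2}$ in the second;
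\item $k=\lfloor(a-d-2)(d+1)N\rfloor\leq2N$ further faces, taken from $A_{d+1}$ in the first copy
and from $A_{2d+3}$ in the second.
\end{itemize}
The drawing has exactly $k=(a-d-2+o(1))s$ crossings, all of them transverse double points. It misses
a point of the sphere, so it gives a generic PL drawing in $\R^{2d}$. The complex has $s$ faces of
dimension $d-1$, and its number of $d$-faces is $(d+o(1))s+(2d+2)N+k=(a+o(1))s$.

To obtain $|X(d)|\geq a|X(d-1)|$ exactly, fix a complex $Y$ with $|Y(d)|\geq a|Y(d-1)|+1$, such as
the $d$-skeleton of a large simplex. Adding $o(s)$ disjoint copies of $Y$, drawn in disjoint balls,
makes up any deficit. This changes the face numbers and the number of crossings by $o(s)$.
\end{proof}

\end{document}
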